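\documentclass[12pt,leqno]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{\indent\sc Theorem}
\newtheorem{lemma}{\indent\sc Lemma}
\newtheorem{corollary}[lemma]{\indent\sc Corollary}

\begin{document}

\title{Sharp conditions for the existence of transition densities of jump L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Hartman--Wintner criterion for the existence of transition densities by taking into account the oscillation of the characteristic exponent, and we prove that the extension is sharp. We also determine exactly which lower bounds on the exponent force the existence of densities. No symmetry or regularity of the L\'evy measure is assumed.
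\end{abstract}

\section{Introduction}

Fix $d\in\N$, $b\in\Rd$ and a L\'evy measure $\nu$ on $\Rd$ of infinite total mass. Let $\{P_t,\ t\ge0\}$ be the probability measures with $\widehat{P_t}(\xi)=\int e^{i\xi\cdot y}P_t(dy)=e^{-t\Phi(\xi)}$, where
$$
 \Phi(\xi)=-i\xi\cdot b+\int\left(1-e^{i\xi\cdot y}+i\xi\cdot y\,\mathbf 1_{\{|y|<1\}}\right)\nu(dy).
$$
They are the transition probabilities of a jump L\'evy process. We write
$$
 \psi(\xi)=\Re\Phi(\xi)=\int(1-\cos\xi\cdot y)\,\nu(dy),\qquad
 \Psi(r)=\sup_{|\xi|\le r}\psi(\xi).
$$

Estimates of the densities of $P_t$ for singular and non-symmetric L\'evy measures, such as those of K.~Kaleta and P.~Sztonyk \cite{KS} or of T.~Grzywny and K.~Szczypkowski \cite{GS}, rest on quantitative forms of the integrability of $e^{-t\psi}$. In that setting integrability is also the reason why the densities exist. Indeed, if
$$
 t_0(\psi)=\inf\Big\{t>0:\ \int e^{-t\psi(\xi)}\,d\xi<\infty\Big\}\in[0,\infty],
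$$
then $P_t$ has a bounded continuous density for $t>t_0(\psi)$. We have $t_0(\psi)=0$ under the condition of P.~Hartman and A.~Wintner \cite{HW},
\begin{equation}\label{eq:HW}
 \lim_{|\xi|\to\infty}\frac{\psi(\xi)}{\log|\xi|}=\infty .
\end{equation}
O.~Kallenberg \cite{Ka} gave a condition on $\nu$ which implies \eqref{eq:HW}. V.~Knopova and R.~Schilling \cite{KSch} proved that \eqref{eq:HW} holds if and only if every $P_t$, $t>0$, has a density with an integrable gradient.

Much less is known about the mere existence of densities. It requires that $\psi(\xi)\to\infty$, by the Riemann--Lebesgue lemma. On the other hand, $P_t$ is absolutely continuous whenever $\nu$ is (H.~Tucker \cite{T62}), and then $\psi$ may grow arbitrarily slowly. Examples with singular $P_t$, including ones where the type of $P_t$ changes with $t$, were given in \cite{HW,T65,Ru,Or,Wa}. Further conditions on $\nu$ can be found in \cite[Section 27]{Sato} and \cite{AS}.

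Our aim is to determine what information about $\psi$ forces the existence of densities. The first result shows that slow growth of $\psi$ can be compensated by small oscillation. We measure the oscillation by the second differences
$$
 \Delta_\eta\psi(\xi)=\psi(\xi+\eta)+\psi(\xi-\eta)-2\psi(\xi),
$$
taken at steps $\eta$ for which $\psi(\eta)$ is a fixed fraction of $\psi(\xi)$.

\begin{theorem}\label{th:criterion}
Assume that $\psi(\xi)\to\infty$ as $|\xi|\to\infty$. Let $\theta\in(0,1/2]$ and $p\in\N$. For each $j\ge0$ choose any points $\eta_{j,1},\dots,\eta_{j,p}$ with $\psi(\eta_{j,l})=4^j$, and put
$$
 D(\xi)=\min_{1\le l\le p}\frac{|\Delta_{\eta_{j,l}}\psi(\xi)|}{2\psi(\xi)}
 \qquad\text{if}\quad 4^j\le\theta\psi(\xi)<4^{j+1}.
$$
If for some $s>0$
\begin{equation}\label{eq:crit}
 \int_{\{\theta\psi\ge1\}}D(\xi)^{s\psi(\xi)}\,d\xi<\infty,
\end{equation}
then $P_t$ is absolutely continuous for all $t\ge 64ps/\theta$. In particular, all the measures $P_t$, $t>0$, are absolutely continuous if
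\begin{equation}\label{eq:newHW}
 \lim_{|\xi|\to\infty}\frac{\psi(\xi)\log(1/D(\xi))}{\log|\xi|}=\infty .
\end{equation}
\end{theorem}

We always have $D\le\theta$, so \eqref{eq:HW} implies \eqref{eq:newHW}. More generally, $t_0(\psi)=0$ implies \eqref{eq:crit} for every $s>0$. The theorem also applies when $t_0(\psi)=\infty$, in which case no $P_t$ has a bounded density. It assumes nothing about the imaginary part of $\Phi$.

The second result is a converse of the classical criterion, valid for every exponent, however irregular. It says that if only the size of $\psi$ is known, then integrability cannot be weakened.

\begin{theorem}\label{th:converse}
There are constants $C_1=C_1(d)$ and $C_2>0$ such that the following holds. If $t_0(\psi)\in(0,\infty]$, then there is a symmetric, purely atomic L\'evy measure whose exponent $\widetilde\psi$ satisfies
$$
 \psi(\xi)\le\widetilde\psi(\xi)\le C_1\Psi(|\xi|),\qquad \xi\in\Rd,
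$$
and whose transition probabilities are singular for all $t<C_2\,t_0(\psi)$.

Consequently, the following are equivalent:
\begin{enumerate}
\item every L\'evy process whose exponent has real part at least $\psi$ has transition densities for all $t>0$;
\item $e^{-t\psi}$ is integrable for all $t>0$.
\end{enumerate}
\end{theorem}

Thus a lower bound on $\Re\Phi$ which guarantees densities at all times also guarantees that they are bounded and continuous.

The third result treats exponents known up to a prescribed relative error. It shows that the logarithmic factor in \eqref{eq:newHW} is the correct one. As a reference we take the exponent of a subordinate Brownian motion,
\begin{equation}\label{eq:g}
 g(r)=\int_0^\infty\big(1-e^{-sr^2}\big)\lambda(ds),\qquad r\ge0,
\end{equation}
where $\lambda$ is an infinite measure with $\int(1\wedge s)\lambda(ds)<\infty$. We are interested in the range left open by \eqref{eq:HW}, so we assume that for some $M_1\ge1$
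\begin{equation}\label{eq:greg}
 \frac{g(R)}{\log R}\le M_1\frac{g(r)}{\log r},\qquad 2\le r\le R.
\end{equation}

\begin{theorem}\label{th:sharp}
Let $g$ satisfy \eqref{eq:g} and \eqref{eq:greg}. Let $\eps:[1,\infty)\to(0,1/2]$ be nonincreasing, with $r\eps(r)$ nondecreasing. Consider the L\'evy processes for which
\begin{equation}\label{eq:class}
 |\psi(\xi)-g(|\xi|)|\le\eps(|\xi|)\,g(|\xi|)\qquad\text{for all large }|\xi|,
\end{equation}
and put
$$
 L=\liminf_{r\to\infty}\frac{g(r)\log(1/\eps(r))}{\log r}\in[0,\infty].
$$
There are positive constants $C_3,C_4$, depending only on $d$ and $M_1$, such that
\begin{enumerate}
\item for every process satisfying \eqref{eq:class}, $P_t$ is absolutely continuous for $t>C_3/L$;
\item for some symmetric process satisfying \eqref{eq:class}, $P_t$ is singular for $t<C_4/L$.
\end{enumerate}
In particular, \eqref{eq:class} forces the existence of densities for all $t>0$ if and only if $L=\infty$.
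\end{theorem}

Here $1/0=\infty$ and $1/\infty=0$. The three theorems locate the time at which densities appear only up to a constant factor. The last one shows that some loss of this kind is unavoidable, even if $\psi$ is known exactly.

\begin{theorem}\label{th:modulus}
There are a L\'evy measure on $\Rd$ and a number $T>1$ such that $P_t$ is singular for $t\le T$, while the probability measure with Fourier transform $|\widehat{P_t}|=e^{-t\psi}$ is absolutely continuous for $t\ge1$.
\end{theorem}

We do not obtain a necessary and sufficient condition for an individual L\'evy measure. By Theorem \ref{th:modulus}, at a fixed time no such condition can be expressed through $\Re\Phi$. We do not know whether $\Re\Phi$ determines the existence of densities for all $t>0$ simultaneously.

Several of our tools come from elsewhere. Lemma \ref{lm:restriction} is the $TT^*$ argument of restriction theory \cite{To}, applied to a majorant as in \cite{Gr}. Random sampling is a classical way to construct sparse measures with controlled Fourier transform, see \cite{Sal,AR}. Lemma \ref{lm:cartan} is a Cartan-type estimate, and its use in Lemma \ref{lm:concentration} is in the spirit of the dimension-free bounds of \cite{NSV}. Theorem \ref{th:modulus} combines the leftover hash lemma \cite{ILL} with the gap between sums and differences studied in \cite{Ruz}.

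Section \ref{Exponent} contains comparison results for exponents. The theorems are proved in Section \ref{Proofs} and illustrated in Section \ref{Examples}.

The letters $c,C$ stand for positive constants which depend only on $d$, unless stated otherwise, and may change from line to line. We denote by $|A|$ the Lebesgue measure of $A$, and by $\gamma_s$ the Gaussian measure with Fourier transform $e^{-s|\xi|^2}$. For a measure $\vartheta$ we put $\check\vartheta(A)=\vartheta(-A)$ and
$$
 \psi_\vartheta(\xi)=\int(1-\cos\xi\cdot y)\,\vartheta(dy),\qquad
 H_\vartheta(r)=\int\Big(1\wedge\frac{|y|^2}{r^2}\Big)\vartheta(dy).
$$

\section{Comparison of characteristic exponents}\label{Exponent}

The function $\sqrt{\psi_\vartheta}$ is even and subadditive. Hence
\begin{equation}\label{eq:subadd}
 \psi_\vartheta(\xi\pm\eta)\le2\psi_\vartheta(\xi)+2\psi_\vartheta(\eta),\qquad
 \psi_\vartheta(k\xi)\le k^2\psi_\vartheta(\xi),\quad k\in\N.
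\end{equation}
The addition formula for the cosine gives
\begin{equation}\label{eq:second}
 \Delta_\eta\psi(\xi)=2\int\cos(\xi\cdot y)\,(1-\cos\eta\cdot y)\,\nu(dy),
\end{equation}
so $|\Delta_\eta\psi|\le2\psi(\eta)$. This is the inequality behind $D\le\theta$. By \cite[Proposition 1]{KS}, for every L\'evy measure $\vartheta$,
\begin{equation}\label{eq:H}
 c\,H_\vartheta(1/r)\le\sup_{|\xi|\le r}\psi_\vartheta(\xi)\le2H_\vartheta(1/r),\qquad r>0.
\end{equation}
Finally, if $\psi_\vartheta\ge1$ outside $B(0,R)$, then \eqref{eq:subadd} with $k=\lceil R/|\xi|\rceil$ gives
\begin{equation}\label{eq:quad}
 \psi_\vartheta(\xi)\ge1\wedge\frac{|\xi|^2}{4R^2},\qquad\xi\in\Rd.
\end{equation}

The first lemma replaces a finite measure by an atomic one.

\begin{lemma}\label{lm:rounding}
Assume that $\psi(\xi)\to\infty$. For every finite symmetric measure $\vartheta$ and every $\zeta>0$ there is a finite, symmetric, purely atomic measure $\vartheta'$ such that $H_{\vartheta'}\le2H_\vartheta$ and $\psi_\vartheta\le\psi_{\vartheta'}+\zeta\psi$.
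\end{lemma}

\begin{proof}
Round each coordinate of $y$ towards zero to a multiple of $h>0$. Let $\vartheta'$ be twice the image of $\vartheta$ under this map, with any atom at the origin removed. Rounding does not increase $|y|$, so $H_{\vartheta'}\le2H_\vartheta$. Since $1-\cos(u+v)\le2(1-\cos u)+2(1-\cos v)$, we have
$$
 \psi_\vartheta(\xi)\le\psi_{\vartheta'}(\xi)+2\vartheta(\Rd)\,\big(2\wedge dh^2|\xi|^2\big).
$$
The last term is at most $\zeta\psi(\xi)$ outside a ball which does not depend on $h$. By \eqref{eq:quad}, the same holds inside this ball if $h$ is small.
\end{proof}

The next lemma reproduces an exponent at high frequencies by a measure of small variance.

\begin{lemma}\label{lm:filler}
For every finite measure $\vartheta$ and every $\beta>0$ there is a finite symmetric measure $\varpi$ such that
$$
 \psi_\varpi(\xi)\ge\min\{2\beta|\xi|^2,\psi_\vartheta(\xi)\},\qquad
 H_\varpi\le8dH_\vartheta,\qquad \int|y|^2\varpi(dy)\le8d\beta .
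$$
\end{lemma}

\begin{proof}
The function $W(u)=\min\{\beta u,\int(1\wedge u|y|^2)\vartheta(dy)\}$ is concave, nondecreasing and bounded, and $W(u)\le\beta u$. Hence $W(u)=\int(1\wedge us)\,m(ds)$ for a finite measure $m$ on $(0,\infty)$ with $\int s\,m(ds)\le\beta$. Let $\varpi=4\int\gamma_s\,m(ds)$. Since $1-e^{-x}\ge(1\wedge x)/2$, we get $\psi_\varpi(\xi)\ge2W(|\xi|^2)$, and the first claim follows from \eqref{eq:H}. The other two follow from $\int|y|^2\gamma_s(dy)=2ds$, which gives $H_\varpi(r)\le8dW(r^{-2})$.
\end{proof}

We now compare a measure with a Poisson sample drawn from it. We identify a sample with its counting measure.

\begin{lemma}\label{lm:sampling}
Let $\nu^\circ$ be a L\'evy measure with $v=\int|y|^2\nu^\circ(dy)<\infty$, and let $\varphi=\psi_{\nu^\circ}$. For $K>0$ and $a\in(0,1]$ put
\begin{equation}\label{eq:Z}
 Z(K,a)=\int e^{-K\varphi(\xi)-a|\xi|^2}\,d\xi .
\end{equation}
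Let $\vartheta\le\nu^\circ$ be finite, and let $\Pi$ be a Poisson point process with intensity $250K\vartheta$. With probability at least $3/4$ we have $H_\Pi\le2000KH_\vartheta$ and, for all $\xi\in\Rd$,
$$
 \psi_\vartheta(\xi)\le\frac{\psi_\Pi(\xi)+a|\xi|^2}{25K}+\frac{\varphi(\xi)}{25}
 +\frac{c_1+\log Z(K,a)+d\log(1+K)}{50K},
$$
where $c_1=c_1(d,v)$.
\end{lemma}

\begin{proof}
If $N$ is a standard Poisson process, then $N(u)/u$ is a reversed martingale with mean one, so $\Prob(\sup_{u>0}N(u)/u>8)\le1/8$. Hence, with probability at least $7/8$,
$$
 \Pi(\{|y|>r\})\le2000K\vartheta(\{|y|>r\})\quad\text{for all }r\ge0.
$$
Integrating in $r$ we get $H_\Pi\le2000KH_\vartheta$ and $\int|y|^2\Pi(dy)\le2000Kv$.

Let $V(\xi)=\psi_\Pi(\xi)+K\varphi(\xi)+a|\xi|^2$. Since $1-e^{-x}\ge2x/5$ on $[0,2]$, the exponential formula gives $\E e^{-\psi_\Pi(\xi)}\le e^{-100K\psi_\vartheta(\xi)}$. By Markov's inequality, with probability at least $7/8$,
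\begin{equation}\label{eq:markov}
 \int e^{100K\psi_\vartheta(\xi)-V(\xi)}\,d\xi\le8Z(K,a).
\end{equation}

Suppose that both events occur. For $|\eta|\le(1+K)^{-1/2}$ the quantities $K\psi_\vartheta(\eta)$ and $V(\eta)$ are bounded in terms of $v$. So by \eqref{eq:subadd},
$$
 100K\psi_\vartheta(\xi+\eta)-V(\xi+\eta)\ge50K\psi_\vartheta(\xi)-2V(\xi)-c(v).
$$
We restrict the integral in \eqref{eq:markov} to the ball $B(\xi,(1+K)^{-1/2})$ and take logarithms. This gives
$$
 50K\psi_\vartheta(\xi)-2V(\xi)\le c_1+\log Z(K,a)+d\log(1+K).\qedhere
$$
\end{proof}

\section{Proofs of the theorems}\label{Proofs}

By \eqref{eq:second}, second differences of $\psi$ are Fourier transforms of pieces of $\nu+\check\nu$. The following lemma allows us to pass from these to pieces of $\nu$.

\begin{lemma}\label{lm:restriction}
Let $Q,S$ be probability measures with $Q\le AS$ for some $A>0$. For every bounded Borel set $\Omega$,
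$$
 \int_\Omega|\widehat Q(\xi)|^2\,d\xi\le A\int_{\Omega-\Omega}|\widehat S(\xi)|\,d\xi .
$$
\end{lemma}

\begin{proof}
Let $f=\overline{\widehat Q}\,\mathbf 1_\Omega$ and $F(x)=\int f(\xi)e^{i\xi\cdot x}d\xi$. Then $\int F\,dQ=\|f\|_2^2$. By the Cauchy--Schwarz and Young inequalities,
\begin{align*}
 \|f\|_2^4\le A\int|F|^2dS
 &=A\iint f(\xi)\overline{f(\xi')}\,\widehat S(\xi-\xi')\,d\xi\, d\xi'\\
 &\le A\|f\|_2^2\int_{\Omega-\Omega}|\widehat S(\xi)|\,d\xi .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
Let $\Lambda_j=\{4^j\le\theta\psi<4^{j+1}\}$ and
$$
 n_j=\lceil 8s4^j/\theta\rceil,\qquad t_1=2s\log(4/\theta),\qquad t_2=48s/\theta,\qquad t_3=25ps .
$$
Since $\theta\le1/2$, we have $t_1+pt_2+t_3\le64ps/\theta$. It is therefore enough to consider $t=t_1+pt_2+t_3$.

\emph{Step 1: pieces of $\nu$.} For $j\ge0$ and $1\le l\le p$ put
$$
 \chi_{j,l}(y)=\tfrac12(1-\cos\eta_{j,l}\cdot y),\qquad
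 \chi'_{j,l}=\big(\chi_{j,l}-\max_{i<j}\chi_{i,l}\big)_+ ,
$$
with $\chi'_{0,l}=\chi_{0,l}$. Then $\sum_j\chi'_{j,l}=\sup_j\chi_{j,l}\le1$, and
$$
 m_{j,l}:=\int\chi'_{j,l}\,d\nu\ge\frac12\Big(4^j-\sum_{i<j}4^i\Big)\ge\frac{4^j}3 .
$$
The probability measures
$$
 \mu_{j,l}=m_{j,l}^{-1}\chi'_{j,l}\,\nu,\qquad \sigma_{j,l}=4^{-j}\chi_{j,l}\,(\nu+\check\nu)
$$
satisfy $\mu_{j,l}\le3\sigma_{j,l}$. By \eqref{eq:second} we have $\widehat{\sigma}_{j,l}=\Delta_{\eta_{j,l}}\psi/(2\cdot4^j)$, so $\min_l|\widehat\sigma_{j,l}|\le4D/\theta$ on $\Lambda_j$. It follows that
\begin{equation}\label{eq:level}
 e^{-t_1\psi}\prod_{l=1}^p|\widehat\sigma_{j,l}|^{n_j}\le D^{s\psi}\qquad\text{on }\Lambda_j .
\end{equation}
Indeed, where $D\le(\theta/4)^2$ we have $4D/\theta\le\sqrt D$, and $n_j\ge2s\psi$ on $\Lambda_j$. Elsewhere $D^{s\psi}\ge e^{-t_1\psi}$.

\emph{Step 2: conditioning.} Divide the time interval $[0,pt_2]$ into $p$ equal parts. Give a jump $y$ occurring in the $l$-th part the mark $(j,l)$ with probability $\chi'_{j,l}(y)$, and no mark with the remaining probability. The number $N_{j,l}$ of jumps with the mark $(j,l)$ is Poisson with mean $t_2m_{j,l}\ge16s4^j/\theta$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely there is $J$ such that $N_{j,l}\ge n_j$ for all $j\ge J$ and all $l$.

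We condition on all the numbers $N_{j,l}$. For every $k$, the marked jumps with $j\le k$ are then independent, have the laws $\mu_{j,l}$, and are independent of the rest of the process. Hence the modulus of the conditional characteristic function at time $t$ is at most
$$
 \phi_J=e^{-(t_1+t_3)\psi}\prod_{j\ge J}\prod_{l=1}^p|\widehat\mu_{j,l}|^{n_j}.
$$
We will show that $\phi_J\in L^2(\Rd)$ for every $J$. Then almost all the conditional laws are absolutely continuous, and so is $P_t$.

\emph{Step 3: square integrability.} Fix $k\ge J$. Let $Q$ be the convolution of $P_{t_1}$ and of all the measures $\mu_{j,l}^{*n_j}$ with $J\le j\le k+1$ and $1\le l\le p$. Define $S$ in the same way, with $\sigma_{j,l}$ in place of $\mu_{j,l}$. Then $Q\le A_kS$, where
$$
 A_k=3^{p(n_0+\dots+n_{k+1})}\le3^{p(k+2)}\exp\big(48ps4^k/\theta\big).
$$
By \eqref{eq:subadd}, $\Lambda_k-\Lambda_k\subset\{\theta\psi<4^{k+2}\}$. So \eqref{eq:level} gives
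$$
 \int_{\Lambda_k-\Lambda_k}|\widehat S|\,d\xi\le I_J:=\big|\{\theta\psi<4^J\}\big|+\int_{\{\theta\psi\ge1\}}D^{s\psi}\,d\xi<\infty .
$$
We have $\phi_J\le e^{-t_3\psi}|\widehat Q|$, and $2t_3\psi\ge50ps4^k/\theta$ on $\Lambda_k$. By Lemma \ref{lm:restriction},
$$
 \int_{\Lambda_k}\phi_J^2\,d\xi\le I_J\,3^{p(k+2)}\exp\big(-2ps4^k/\theta\big).
$$
This is summable over $k\ge J$, and the remaining set $\{\theta\psi<4^J\}$ is bounded.
\end{proof}

For Theorem \ref{th:converse} we need to deduce singularity from the existence of many frequencies at which the exponent is small. We do this in the next two lemmas.

\begin{lemma}\label{lm:cartan}
There is an absolute constant $C_5$ such that, if $G$ is entire, $G(0)=1$ and $|G(z)|\le M$ for $|z|\le4$, then
$$
 \int_1^2\log\frac1{|G(x)|}\,dx\le C_5\log M .
$$
\end{lemma}

\begin{proof}
Let $u=\log(M/|G|)$. By the Poisson--Jensen formula, $u$ is the sum of a nonnegative harmonic function on $\{|z|<4\}$ and of the Green functions $\Gamma(\cdot,w)$ of this disc at the zeros $w$ of $G$. It suffices to show that the integral of each summand over $[1,2]$ is at most $C_5$ times its value at $0$. For the harmonic part, and for $|w|\ge3$, this is Harnack's inequality. For $|w|<3$ it follows from $\Gamma(x,w)\le\log(8/|x-w|)$ and $\Gamma(0,w)\ge\log(4/3)$. Thus $\int_1^2u\le C_5\log M$, and $M\ge1$.
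\end{proof}

\begin{lemma}\label{lm:concentration}
There is an absolute constant $\delta_0>0$ with the following property. Let $\vartheta$ be a finite measure, $\ell>0$ and $\delta\in(0,\delta_0]$. Let $B\subset\{|\xi|\le R\}$ be a Borel set of positive measure on which $\psi_\vartheta\le1000\ell$. For a Poisson sample $\Pi=\sum_j\delta_{y_j}$ with intensity $\vartheta$, put
$$
 Y=\sum_j(N_j-N_j')\,y_j,
$$
where $N_j,N'_j$ are independent Poisson variables with mean $\delta$. Then, with probability at least $3/4$, the sample $\Pi$ admits a closed set $F$ such that $\Prob(Y\in F\mid\Pi)\ge1/2$ and
$$
 |F+B(0,r)|\le C\,\frac{e^{\ell/4}(1+r^2R^2)^d}{|B|},\qquad r>0 .
$$
\end{lemma}

\begin{proof}
Let $w(\xi,y)\in[-\pi,\pi)$ be congruent to $\xi\cdot y$ modulo $2\pi$. Then $w(\xi,y)^2\le\frac{\pi^2}2(1-\cos\xi\cdot y)$. Let $E_j,E_j'$ be independent standard exponential variables, and let $\kappa>0$ be a small absolute constant with $16\pi^2\kappa^2\le1/2$. We consider the random entire function
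$$
 G(z)=\frac1{|B|}\int_Be^{iz\kappa\Sigma(\xi)}\,d\xi,\qquad
 \Sigma(\xi)=\sum_jw(\xi,y_j)(E_j-E_j').
$$
We have $G(0)=1$ and $|G|\le1$ on $\R$. For $|z|\le4$,
$$
 |G(z)|\le M:=\frac1{|B|}\int_B2\cosh(4\kappa\Sigma(\xi))\,d\xi .
$$
For $\xi\in B$ the exponential formula gives
$$
 \E e^{\pm4\kappa\Sigma(\xi)}
 =\exp\int\Big(\frac1{1-16\kappa^2w(\xi,y)^2}-1\Big)\vartheta(dy)
 \le e^{16\pi^2\kappa^2\psi_\vartheta(\xi)}\le e^{16000\pi^2\kappa^2\ell}.
$$
We fix $\kappa$ so small that $16000\pi^2\kappa^2C_5\le1/64$. By Lemma \ref{lm:cartan} and Jensen's inequality there is a deterministic $z\in[1,2]$ such that
$$
 \E\log\frac1{|G(z)|}\le C_5\log\E M\le A:=C_5+\frac\ell{64}.
$$
The variable under the expectation is nonnegative. So with probability at least $3/4$ its conditional expectation given $\Pi$ is at most $4A$. We fix such a sample $\Pi$.

The integer part and the fractional part of $z\kappa E_j$ are independent. The integer part is geometric with ratio $q=e^{-1/(z\kappa)}$, hence compound Poisson with L\'evy measure $\sum_{m\ge1}m^{-1}q^m\delta_m$. Put $\delta_0=e^{-1/\kappa}$, so that $\delta\le q$. Then we may write
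$$
 z\kappa E_j=N_j+U_j,\qquad z\kappa E'_j=N'_j+U'_j,
$$
where all the variables on the right are independent and $N_j,N'_j$ are Poisson with mean $\delta$. Since $N_j$ and $N_j'$ are integers, $G(z)=f(Y)/|B|$, where
$$
 f(x)=\int_Be^{i\xi\cdot x}\exp\Big(i\sum_jw(\xi,y_j)(U_j-U_j')\Big)d\xi .
$$
We fix values of all $U_j,U_j'$ for which the expectation of $\log(|B|/|f(Y)|)$ is still at most $4A$. By Markov's inequality, $Y$ belongs to $F=\{|f|\ge e^{-8A}|B|\}$ with probability at least $1/2$.

By the Sobolev inequality on a ball,
$$
 \sup_{B(x,r)}|f|^2\le C\sum_{|\alpha|\le d}r^{2|\alpha|-d}\int_{B(x,r)}|\partial^\alpha f|^2 .
$$
We integrate in $x$ and apply Plancherel's theorem to get
$$
 e^{-16A}|B|^2\,|F+B(0,r)|\le C(1+r^2R^2)^d\,|B| .
$$
Since $16A=16C_5+\ell/4$, the lemma follows.
\end{proof}

We will repeatedly use the following observation. If $t\le t'$ and $P_{t'}(E)\ge q$, then $P_t(E-x)\ge q$ for some $x$, because $P_{t'}=P_t*P_{t'-t}$.

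\begin{proof}[Proof of Theorem \ref{th:converse}]
Write $t_0=t_0(\psi)$. Replacing $\nu$ by $(\nu+\check\nu)/2$, we may assume that $\nu$ is symmetric. By \eqref{eq:H}, the upper bound on $\widetilde\psi$ will follow if the new L\'evy measure $\widetilde\nu$ satisfies $H_{\widetilde\nu}\le CH_\nu$.

\emph{Step 1: we may assume that $\psi(\xi)\to\infty$.} Take positive $u_k\uparrow t_0$ with $u_k<t_0$, and balls $B_k$ with $\int_{B_k}e^{-u_k\psi}\ge ke^{u_k(k+1)}$. We have $H_\nu(1/r)\ge H_\nu(1)(1\wedge r^2)$, and $H_\nu(1/r)\to\infty$ as $r\to\infty$. So we can choose $s_j>0$ such that
$$
 2d(1\wedge s_jr^2)\le2^{-j}H_\nu(1/r)\ \text{ for }r>0,\qquad
 s_j|\xi|^2\le2^{-j}\ \text{ on }\bigcup_{k<j}B_k .
$$
Let $\nu'=\sum_{j\ge1}\gamma_{s_j}$. Then $H_{\nu'}\le H_\nu$, $\psi_{\nu'}(\xi)\to\infty$, and $\psi_{\nu'}\le k+1$ on $B_k$. Hence $t_0(\psi+\psi_{\nu'})=t_0$, and we may replace $\nu$ by $\nu+\nu'$.

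\emph{Step 2: the sampling parameters.} Let $\nu^\circ$ be the restriction of $\nu$ to $\{|y|\le1\}$, and let $\varphi=\psi_{\nu^\circ}$. The difference $\psi-\varphi$ is nonnegative and bounded, so $\varphi(\xi)\to\infty$ and $t_0(\varphi)=t_0$. With $Z$ as in \eqref{eq:Z}, we define $K=K(a)$ for small $a$ in such a way that
\begin{equation}\label{eq:K}
 Z(K,a)\text{ stays bounded and } Z(K/4,a)\to\infty\quad\text{as }a\to0.
\end{equation}
If $t_0<\infty$, we take $K=2t_0$. If $t_0=\infty$, we define $K$ by $Z(K,a)=1$. In this case $K\to\infty$, so by \eqref{eq:quad} the measure of $\{K\varphi\le\ell\}$ tends to zero for each fixed $\ell$. Thus $\liminf_{a\to0} Z(K/4,a)\ge e^{3\ell/4}$ for every $\ell$, which gives \eqref{eq:K}.

In both cases the last term in the estimate of Lemma \ref{lm:sampling} is bounded above, uniformly for small $a$. We fix $\rho_1$ such that this term is at most $\psi(\xi)/25$ for $|\xi|\ge\rho_1$. We put $t_n=50\delta_0t_0$ for all $n\ge1$ if $t_0<\infty$, and $t_n=n$ if $t_0=\infty$.

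\emph{Step 3: the construction.} We will choose $1\ge r_1>r_2>\dots\to0$ and $\rho_1<\rho_2<\dots\to\infty$. Let $\nu_0$ be the restriction of $\nu$ to $\{|y|>r_1\}$, and let $\nu_n$, $n\ge1$, be its restriction to $\{r_{n+1}<|y|\le r_n\}$. We require that
\begin{equation}\label{eq:windows}
 \psi_{\nu_n}(\xi)\le2^{-n-3}\psi(\xi)\quad\text{unless }\rho_n\le|\xi|<\rho_{n+2},\qquad n\ge1 .
\end{equation}
By \eqref{eq:quad}, this holds if $r_n$ is small in terms of $\rho_n$ and $\rho_{n+2}$ is large in terms of $r_{n+1}$. These requirements can be met in the order $\rho_1,r_1,\rho_2,r_2,\dots$

Each $\nu_n$ will be replaced by a finite, symmetric, purely atomic measure $\widetilde\nu_n$ with
\begin{equation}\label{eq:Hn}
 H_{\widetilde\nu_n}\le(80+16d)H_{\nu_n}.
\end{equation}
Then $\widetilde\nu=2\sum_{n\ge0}\widetilde\nu_n$ is a L\'evy measure with $H_{\widetilde\nu}\le CH_\nu$. Note that \eqref{eq:Hn} implies the same inequality for second moments. Once $r_1$ is chosen, Lemma \ref{lm:rounding} gives $\widetilde\nu_0$ with $\psi_{\nu_0}\le\psi_{\widetilde\nu_0}+\psi/8$.

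Suppose that $r_n$, $\rho_{n+1}$ and $\widetilde\nu_0,\dots,\widetilde\nu_{n-1}$ have been chosen. The compound Poisson law with L\'evy measure $2t_n\sum_{k<n}\widetilde\nu_k$ gives mass at least $7/8$ to some finite set $A_n$. By Step 2 we can take $a=a_n$ so small that, with $K=K(a)$,
$$
 Z(K/4,a)\ge 2n\,\#A_n,\qquad \delta:=\frac{t_n}{25K}\le\delta_0 .
$$
We then choose $r_{n+1}$ so small that, in addition to the earlier requirements,
\begin{equation}\label{eq:tail}
 2t_n(80+16d)\int_{|y|\le r_{n+1}}|y|^2\nu(dy)\le a .
\end{equation}

Let $\Omega_\ell=\{K\varphi/4+a|\xi|^2\le\ell\}$. Since $Z(K/4,a)=\int_0^\infty e^{-\ell}|\Omega_\ell|\,d\ell$, there is $\ell>0$ with
$$
 |\Omega_\ell|\ge n\,\#A_n\,e^{\ell/2}.
$$
On $\Omega_\ell$ we have $250K\psi_{\nu_n}\le1000\ell$ and $|\xi|^2\le\ell/a$. Hence some Poisson sample $\Pi$ with intensity $250K\nu_n$ satisfies the conclusions of both Lemma \ref{lm:sampling} and Lemma \ref{lm:concentration}, the latter with $B=\Omega_\ell$. Let $F_n$ be the set given by Lemma \ref{lm:concentration}, and put $E_n=A_n+F_n+B(0,12\sqrt{da})$. Then
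\begin{equation}\label{eq:En}
 |E_n|\le C\,\#A_n\frac{e^{\ell/4}(1+\ell)^d}{|\Omega_\ell|}\le\frac Cn .
\end{equation}

Let $\varpi$ be given by Lemma \ref{lm:filler} for $\nu_n$ and $\beta=a/(50K)$. Let $\varpi'$ be obtained from $\varpi$ by Lemma \ref{lm:rounding} with $\zeta=1/25$. We define
$$
 \widetilde\nu_n=\frac{\Pi+\check\Pi}{50K}+\varpi' .
$$
Then \eqref{eq:Hn} holds. In the estimate of Lemma \ref{lm:sampling} the term $a|\xi|^2/(25K)=2\beta|\xi|^2$ may be replaced by its minimum with $\psi_{\nu_n}(\xi)$, once the last term there has been bounded by $\psi(\xi)/25$. This minimum is at most $\psi_{\varpi'}(\xi)+\psi(\xi)/25$. Therefore
\begin{equation}\label{eq:dom}
 \psi_{\nu_n}(\xi)\le\psi_{\widetilde\nu_n}(\xi)+\tfrac3{25}\psi(\xi),\qquad|\xi|\ge\rho_1 .
\end{equation}

\emph{Step 4: the lower bound.} For a given $\xi$, the exception in \eqref{eq:windows} occurs for at most two values of $n$, and for these we use \eqref{eq:dom}. We obtain
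$$
 \psi=\sum_{n\ge0}\psi_{\nu_n}\le\sum_{n\ge0}\psi_{\widetilde\nu_n}+\Big(\frac18+\frac6{25}+\frac18\Big)\psi
 \le\frac12\widetilde\psi+\frac12\psi .
$$
Thus $\psi\le\widetilde\psi$.

\emph{Step 5: singularity.} Let $\widetilde P_t$ be the symmetric semigroup with L\'evy measure $\widetilde\nu$. A variable with law $\widetilde P_{t_n}$ is a sum of three independent parts. The first comes from $\widetilde\nu_0,\dots,\widetilde\nu_{n-1}$ and lies in $A_n$ with probability at least $7/8$. The second is the variable $Y$ of Lemma \ref{lm:concentration} and lies in $F_n$ with probability at least $1/2$. The third comes from $\varpi'$ and from the measures $\widetilde\nu_k$, $k>n$. By \eqref{eq:tail} its second moment is at most
$$
 32d\beta t_n+a\le17da,
$$
so it lies in $B(0,12\sqrt{da})$ with probability at least $7/8$. Hence $\widetilde P_{t_n}(E_n)\ge1/4$.

Let $t<50\delta_0t_0$. For all large $n$, the measure $\widetilde P_t$ gives mass at least $1/4$ to a translate of $E_n$. By \eqref{eq:En} it is not absolutely continuous. But $\widetilde P_t$ is a convergent infinite convolution of discrete laws. By the Jessen--Wintner theorem \cite{JW}, such a law is either absolutely continuous or singular. This proves the first assertion with $C_2=50\delta_0$. The equivalence follows from it and from Fourier inversion.
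\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
It follows from \eqref{eq:g} that
\begin{equation}\label{eq:gfacts}
 0\le g'(r)\le\frac{2g(r)}r,\qquad
 \lambda((r^{-2},\infty))\le\int(1\wedge sr^2)\lambda(ds)\le2g(r).
\end{equation}
We also have $\eps(r/2)\le2\eps(r)$ for $r\ge2$, and $\eps(r)\ge\eps(1)/r$.

\emph{Part 1.} We apply Theorem \ref{th:criterion} with $p=1$, $\theta=1/(8M_1)$ and any admissible points $\eta_j$. Let $r=|\xi|$ be large and let $4^j\le\theta\psi(\xi)<4^{j+1}$. Then $|\eta_j|\le\sqrt r$, because otherwise \eqref{eq:class} and \eqref{eq:greg} would give
$$
 \psi(\eta_j)\ge\frac{g(\sqrt r)}2\ge\frac{g(r)}{4M_1}>\theta\psi(\xi).
$$
By \eqref{eq:class} and \eqref{eq:gfacts} we get $D(\xi)\le C(\eps(r)+r^{-1/2})\le C\eps(r)^{1/4}$ for large $r$. Since also $D\le1/2$, we have $\log(1/D(\xi))\ge c\log(1/\eps(r))$. Hence \eqref{eq:crit} holds for $s>2d/(cL)$, and the first claim follows.

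\emph{Part 2.} We may assume that $L<\infty$. Let $t_n=C_4/L$ if $L>0$, and $t_n=n$ if $L=0$. The small constant $C_4$ will be fixed below. For each $n$ there are arbitrarily large $R$ such that
\begin{equation}\label{eq:goodR}
 t_n\,g(R)\log(1/\eps(R))\le2C_4\log R .
\end{equation}

We move the mass which $\lambda$ gives to $(1,\infty)$ to the point $1$, and keep the letter $\lambda$ for the new measure. The exponent $\psi_0$ of $\nu_0=\int\gamma_s\lambda(ds)$ differs from $g(|\xi|)$ by $O(e^{-|\xi|^2})$. By \eqref{eq:gfacts} and \eqref{eq:greg} we have $\int\sqrt s\,\lambda(ds)<\infty$. We construct L\'evy measures of the form
$$
 \nu_n=\int_{(0,\tau_n]}\gamma_s\,\lambda(ds)+\omega_n*\gamma_{\tau_n},
$$
where $\omega_n$ is symmetric, has finite support and has mass $\lambda((\tau_n,\infty))$. We start with $\tau_0=1$ and $\omega_0=0$. We denote by $\psi_n$ and $P^{(n)}_t$ the corresponding exponents and symmetric semigroups.

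\emph{The inductive step.} Given $\nu_{n-1}$, we choose in turn a large $\rho=\rho_n$, a small $\zeta=\zeta_n\in(0,1)$, a number $\tau'\in(0,\tau_{n-1})$ such that
$$
 \iota:=\sqrt{2d}\int_{(0,\tau']}\sqrt s\,\lambda(ds)\le\frac{\zeta}{10\rho},
$$
and a very large $R=R_n$ satisfying \eqref{eq:goodR}. We take $\rho_n>R_{n-1}$ and put $\tau=\tau_n=1/R$. Then
$$
 \nu_{n-1}=\int_{(0,\tau]}\gamma_s\,\lambda(ds)+(\vartheta_1+\vartheta_2)*\gamma_\tau,
 \qquad\vartheta_1=\int_{(\tau,\tau']}\gamma_{s-\tau}\,\lambda(ds).
$$
Here $\vartheta_2$ is symmetric, and its mass $m_2$ and its first moment are bounded independently of $R$. The measure $\vartheta_1$ has mass $m_1\le2g(R)$ and first moment at most $\iota$, and $\psi_{\vartheta_1}(\xi)\le g(|\xi|)$.

For $i=1,2$ we draw $N_i$ independent points $y_k$ from $\vartheta_i/m_i$, where
$$
 N_1=\Big\lceil\frac{C_6\log R}{\eps(R)^2}\Big\rceil,\qquad
 N_2=\Big\lceil\frac{\log^4R}{\eps(R)^2}\Big\rceil ,
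$$
and $C_6=C_6(d,M_1)\ge1$ is large. We put $\vartheta_i'=\frac{m_i}{2N_i}\sum_k(\delta_{y_k}+\delta_{-y_k})$ and $\omega_n=\vartheta_1'+\vartheta_2'$. The masses are preserved, so
$$
 \psi_n(\xi)-\psi_{n-1}(\xi)=e^{-\tau|\xi|^2}\big(e_1(\xi)+e_2(\xi)\big),\qquad
 e_i=\psi_{\vartheta_i'}-\psi_{\vartheta_i}.
$$

By Markov's inequality, with probability at least $1/2$ the first moments of both $\vartheta'_i$ are at most four times those of $\vartheta_i$. Then $e_1$ is $5\iota$-Lipschitz, and the Lipschitz constant of $e_2$ is bounded independently of $R$. In particular, $|e_1(\xi)|\le\zeta/2$ for $|\xi|\le\rho$.

Let $\rho\le r=|\xi|\le R$. The variable $\psi_{\vartheta_1'}(\xi)$ is a sum of independent terms in $[0,2m_1/N_1]$, and its mean is at most $g(r)$. Bernstein's inequality and \eqref{eq:greg} give
$$
 \Prob\Big(|e_1(\xi)|>\frac{\eps(r)g(r)}8\Big)\le2\exp\Big(-c\frac{N_1}{m_1}\eps(r)^2g(r)\Big)\le2r^{-cC_6/M_1}.
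$$
Take a net in $\{\rho\le|\xi|\le R\}$ which has a point within $|\xi|^{-2}$ of each $\xi$ in this set, and has at most $C2^{3kd}$ points with $2^k\le|\xi|<2^{k+1}$. We fix $C_6$ so that $cC_6/M_1\ge3d+1$. For large $\rho$, the sum of the above probabilities over the net is then at most $1/8$. Outside this event, the Lipschitz bound and $\eps(r)\ge\eps(1)/r$ give $|e_1(\xi)|\le\eps(r)g(r)/4$ for all $\rho\le r=|\xi|\le R$, again if $\rho$ is large.

By Hoeffding's inequality,
$$
 \Prob\big(|e_2(\xi)|>m_2\eps(R)/\log R\big)\le2e^{-(\log R)^2/2}.
$$
Using an $R^{-2}$-net we see that, outside a further event of vanishing probability, $\sup_{|\xi|\le R}|e_2(\xi)|=o(\eps(R))$ as $R\to\infty$. Finally, for $|\xi|>R$ we always have
$$
 |\psi_n(\xi)-\psi_{n-1}(\xi)|\le2(m_1+m_2)e^{-|\xi|^2/R}\le4g(|\xi|)e^{-|\xi|}.
$$
So for large $R$ we can fix the samples in such a way that, with $r=|\xi|$,
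\begin{equation}\label{eq:increments}
 |\psi_n(\xi)-\psi_{n-1}(\xi)|\le
 \begin{cases}
 \zeta_n,& r\le\rho_n,\\
 \eps(r)g(r)/2,&\rho_n<r\le R_n,\\
 2^{-n-3}\eps(r)g(r),&r>R_n.
 \end{cases}
\end{equation}

\emph{Concentration of $P^{(n)}_{t_n}$.} Write $t=t_n$. A variable with law $P_t^{(n)}$ is a sum $Y_1+Y_2+W$, where $Y_i$ is compound Poisson with L\'evy measure $t\vartheta'_i$, and $W$ collects the Gaussian terms. By \eqref{eq:gfacts},
$$
 \E|W|^2=2dt\int(s\wedge\tau)\lambda(ds)\le\frac{4dt\,g(R)}R .
$$
Hence $|W|\le R^{-1/3}$ with probability tending to one as $R\to\infty$.

The number of jumps in $Y_2$ has a law which does not depend on $R$. Moreover $\log N_2=o(\log R)$, by \eqref{eq:goodR} and since $g(R)\to\infty$. So with probability tending to one, $Y_2$ lies in a set of at most $R^{1/8}$ points.

With probability tending to one, $Y_1$ is a sum of at most $k=\lceil4tg(R)\rceil$ of the $2N_1$ atoms of $\vartheta'_1$. The number of such sums is at most
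$$
 \binom{2N_1+k}k\le\Big(e\Big(1+\frac{2N_1}k\Big)\Big)^k .
$$
Put $u=tg(R)/\log R$. By \eqref{eq:goodR} we have $u\log(1/\eps(R))\le2C_4$, and so $u\le3C_4$. For large $R$ the logarithm of the number of sums is therefore at most
$$
 5u\log R\cdot\log\Big(e\Big(1+\frac{C_6}{u\,\eps(R)^2}\Big)\Big)
 \le\Big(5u\log\Big(e+\frac{eC_6}u\Big)+20C_4\Big)\log R .
$$
We fix $C_4=C_4(d,M_1)$ so small that this is at most $\frac18\log R$.

Thus $P^{(n)}_{t_n}$ gives mass $1-o(1)$ to a union of at most $R^{1/4}$ balls of radius $R^{-1/3}$. If $R_n$ is large enough, there is $f_n\in C_c^\infty(\Rd)$ with $0\le f_n\le1$ such that
$$
 |\operatorname{supp}f_n|\le\frac1n,\qquad\int f_n\,dP^{(n)}_{t_n}\ge1-\frac1n .
$$

\emph{The limit.} It remains to specify $\rho_m$ and $\zeta_m$. For $n<m$, Fourier inversion gives
$$
 \Big|\int f_n\,dP^{(m)}_{t_n}-\int f_n\,dP^{(m-1)}_{t_n}\Big|
 \le\int|\widehat{f_n}|\,\big(1\wedge t_n|\psi_m-\psi_{m-1}|\big)\,d\xi .
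$$
By \eqref{eq:increments}, we can make the right side at most $2^{-m}/n$ for all $n<m$ by taking $\rho_m$ large and $\zeta_m$ small. We also require that $\zeta_m\le2^{-m-3}\min_{1\le r\le\rho_m}\eps(r)g(r)$.

Then $\psi_n$ converges locally uniformly to a real continuous negative definite function $\psi$ with $\psi(0)=0$. The intervals $(\rho_n,R_n]$ are disjoint, so \eqref{eq:increments} gives $|\psi-\psi_0|\le\frac58\eps g$ for $|\xi|\ge1$. Hence \eqref{eq:class} holds. The function $\psi$ is unbounded and grows at most logarithmically, so it is the exponent of an infinite symmetric L\'evy measure, with no Gaussian part. Its semigroup satisfies $P_{t_n}(\operatorname{supp}f_n)\ge1-2/n$ for every $n$. Therefore $P_t$ is singular for $t<C_4/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:modulus}]
It is enough to treat $d=1$, and then to take independent coordinates.

As $m\to0$, the entropy of the Poisson law with mean $m$ is $m\log(e/m)+o(m)$. The entropy of the difference of two independent Poisson variables with mean $m/2$ is at least $m\log(2e/m)+o(m)$. So we can fix $m>0$, $T>1$ and $h''<h<h'$ such that the Poisson law with mean $Tm$ has entropy less than $h''$, while the difference has entropy greater than $h'$. We choose primes $q_n\in(e^{hn},2e^{hn}]$ and put $Q_n=q_1\cdots q_n$, $Q_0=1$.

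Let $Z_n\in\Z^n$ have independent coordinates, each distributed as the above difference. By Chernoff's bound, outside an event of exponentially small probability, $Z_n$ belongs to the set
$$
 \mathcal T_n=\{z:\ \Prob(Z_n=z)\le e^{-h'n},\ \max_j|z_j|<q_n/2\}.
$$
Let $v$ be uniform on $\{1,\dots,q_n\}^n$. For distinct $z,z'\in\mathcal T_n$ we have $v\cdot z\equiv v\cdot z'\pmod{q_n}$ with probability $1/q_n$. Let $\pi_v$ be the law of $v\cdot Z_n$ modulo $q_n$, conditioned on $Z_n\in\mathcal T_n$. Then for large $n$,
$$
 \E\Big(\sum_x\Big|\pi_v(x)-\frac1{q_n}\Big|\Big)^2\le\E\Big(q_n\sum_x\pi_v(x)^2-1\Big)\le Ce^{-(h'-h)n}.
$$
So there are vectors $v_n=(v_{n,1},\dots,v_{n,n})\in\{1,\dots,q_n\}^n$ such that the total variation distances $\eps_n$ between the law of $v_n\cdot Z_n$ modulo $q_n$ and the uniform law are summable. We consider the driftless subordinator with L\'evy measure
$$
 \nu=m\sum_{n\ge1}\sum_{j=1}^n\delta_{v_{n,j}/Q_n}.
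$$
It is well defined, since $\int y\,\nu(dy)\le m\sum_nn/Q_{n-1}<\infty$.

The measure with Fourier transform $e^{-\psi}$ is the law of $X=\sum_nY_n/Q_n$, where the variables $Y_n=v_n\cdot Z_n$ are independent. Fix $n_0$. For $n\ge n_0$ we modify $Y_n$ on an event of probability $\eps_n$, keeping independence and integer values, so that it becomes uniform modulo $q_n$. By induction on $N$, the modified sum $\sum_{n=n_0}^NY_n/Q_n$ is uniform on $Q_N^{-1}\Z$ modulo $Q_{n_0-1}^{-1}$. Hence the law of the modified $X$ modulo $Q_{n_0-1}^{-1}$ is invariant under a dense group of shifts, so it is uniform. It follows that the singular part of the law of $X$ has mass at most $\sum_{n\ge n_0}\eps_n$. Since $n_0$ is arbitrary, $X$ has a density.

On the other hand, $P_T$ is the law of $\sum_nv_n\cdot Z_n'/Q_n$, where $Z'_n$ has independent Poisson coordinates with mean $Tm$. With probability tending to one, $Z_n'$ lies in a set of at most $e^{h''n}$ points. The sum of the terms after the $n$-th has mean $O(n/Q_n)$, so it is at most $n^2/Q_n$ with probability tending to one. The terms before the $n$-th are multiples of $1/Q_{n-1}$. Thus $P_T$ gives mass $1-o(1)$ to a set with period $1/Q_{n-1}$ which fills a fraction at most $n^2e^{h''n}/q_n$ of each period. This fraction tends to zero, so $P_T$ is singular.

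Absolute continuity passes to later times and singularity passes to earlier times, which completes the proof.
\end{proof}

\section{Examples}\label{Examples}

We begin with exponents which are comparable to their radial majorant. This is the case for every isotropic unimodal L\'evy process, see \cite{BGR}. For such exponents the Hartman--Wintner condition says exactly that the existence of densities is stable under passing to a comparable exponent.

\begin{corollary}\label{cor:comparable}
Assume that $\Psi(|\xi|)\le M_2\psi(\xi)$ for some constant $M_2$ and all $\xi$. Then \eqref{eq:HW} holds if and only if every symmetric L\'evy process whose exponent is comparable to $\psi$ has transition densities for all $t>0$. If $\liminf_{r\to\infty}\Psi(r)/\log r=0$, then one such process has singular transition probabilities for all $t>0$.
\end{corollary}

\begin{proof}
Condition \eqref{eq:HW} passes to comparable exponents, so it is sufficient. Since $\int e^{-t\psi}\ge cr^de^{-t\Psi(r)}$ for all $r$, we have
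$$
 t_0(\psi)\ge d\Big/\liminf_{r\to\infty}\frac{\Psi(r)}{\log r}.
$$
The remaining claims follow from Theorem \ref{th:converse}.
\end{proof}

For instance, the geometric stable process, with exponent $\log(1+|\xi|^\alpha)$, has densities at all times, but this property is lost for some comparable exponents. Theorem \ref{th:sharp} gives a precise picture for this process and for slower ones.

\begin{corollary}\label{cor:log}
Let $g(r)=[\log(1+r^\alpha)]^\beta$, where $\alpha\in(0,2]$ and $\beta\in(0,1]$.
\begin{enumerate}
\item Let $\beta=1$ and $\eps\in(0,1/2]$. Consider the processes with $|\psi(\xi)/g(|\xi|)-1|\le\eps$ for large $|\xi|$. The supremum of the times at which one of them fails to have a density is comparable to $1/(\alpha\log(1/\eps))$, with constants depending only on $d$.
\item Let $\beta<1$ and $\kappa\in(0,1)$. Consider the processes with
$$
 \Big|\frac{\psi(\xi)}{g(|\xi|)}-1\Big|\le\exp\big(-(\log|\xi|)^\kappa\big)\qquad\text{for large }|\xi|.
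$$
\begin{enumerate}
\item If $\beta+\kappa>1$, all of them have densities for all $t>0$.
\item If $\beta+\kappa=1$, all of them have densities for large $t$, and one of them is singular for small $t$.
\item If $\beta+\kappa<1$, one of them is singular for all $t>0$.
\end{enumerate}
\end{enumerate}
\end{corollary}

\begin{proof}
The function $u\mapsto g(\sqrt u)$ is an unbounded Bernstein function which vanishes at zero and has no linear part, so \eqref{eq:g} holds. Condition \eqref{eq:greg} holds with $M_1=1$. In the second case we take the error function to be constant on an initial interval, so that it satisfies the assumptions of Theorem \ref{th:sharp}. We have $L=\alpha\log(1/\eps)$ in the first case, and $L=\lim_{r\to\infty}\alpha^\beta(\log r)^{\beta+\kappa-1}$ in the second.
\end{proof}

In the second part of the corollary $t_0(\psi)=\infty$, so Fourier inversion gives no information at any time. Case (c) also shows that two exponents whose difference tends to zero at infinity can belong to a semigroup which is absolutely continuous at all times and to one which is singular at all times.

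Our last example is anisotropic, and shows the use of $p>1$ in Theorem \ref{th:criterion}. Let $g$, $\eps$ and $L$ be as in Theorem \ref{th:sharp}. The function $\sum_ig(|\xi_i|)$ is the exponent of a singular L\'evy measure carried by the coordinate axes. Assume that
$$
 \Big|\psi(\xi)-\sum_{i=1}^dg(|\xi_i|)\Big|\le\eps(|\xi|)\,g(|\xi|)\qquad\text{for large }|\xi| .
$$
Since $u\mapsto g(\sqrt u)$ is subadditive, we have $g(|\xi|)/2\le\psi(\xi)\le(d+1)g(|\xi|)$ for such $\xi$. We take $p=d$, $\theta=1/(8(d+1)M_1)$, and $\eta_{j,l}$ on the $l$-th axis. As in the proof of Theorem \ref{th:sharp}, the steps used at a large $\xi$ have length at most $|\xi|^{1/2}$. Choosing an axis with $|\xi_l|\ge|\xi|/\sqrt d$, we get
$$
 D(\xi)\le C\big(\eps(|\xi|)+|\xi|^{-1/2}\big).
$$
Hence $P_t$ is absolutely continuous for $t>C(d,M_1)/L$, and for all $t>0$ if $L=\infty$.

\end{document}
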